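\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hg}{Hg}

\numberwithin{equation}{section}
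\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\title[Non-vanishing of twists for $\GL_{2n}$]
{Non-vanishing of twists for $\GL_{2n}$\\ without an interpolation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F67; Secondary: 11F70, 11F75, 22E50}

\begin{document}

\begin{abstract}
Let $\Pi$ be a unitary cohomological cuspidal representation of $\GL_{2n}$ over a totally
real field, with a Shalika model and more than one critical point. Dimitrov, Januszewski
and Raghuram proved that if $\Pi$ is unramified and ordinary at $p$ for the parabolic of
type $(n,n)$, then only finitely many Dirichlet twists of $p$-power conductor have
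vanishing central $L$-value. We give a short proof. Earlier proofs evaluate a twisted zeta
integral at $p$ by means of an explicit Shalika functional. We replace this computation by
the observation that a ramified linear period of $\Pi_p$ cannot be supported away from the
open orbit of $\GL_n\times\GL_n$ on the Grassmannian. The rest of the argument is one
$p$-adic estimate for modular symbols.
\end{abstract}

\maketitle

\section*{Introduction}

Can every cuspidal automorphic representation be twisted by a character so that its
central $L$-value is non-zero? Shimura \cite{Shi} showed that this is so for modular
forms, and Rohrlich \cite{Roh} for $\GL_2$ over a number field. The analytic methods of
Barthel--Ramakrishnan \cite{BR} and Luo \cite{Luo} stop short of the central point for
$\GL_N$ with $N\geqslant4$, although Radziwi{\l}{\l} and Yang \cite{RY} have since treated
$\GL_4$ over $\Q$. In arbitrarily large rank there is the following theorem of Dimitrov,
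Januszewski and Raghuram \cite{DJR}. The purpose of this article is to give a simpler
proof of it.

\begin{theoremletter}\label{thm:A}
Let $F$ be a totally real field and let $\Pi$ be a unitary cuspidal automorphic
representation of $\GL_{2n}/F$ with an $(\eta,\psi)$-Shalika model. Suppose that $\Pi$ is
cohomological of weight $\mu$, with $\mu_{\sigma,n}>\mu_{\sigma,n+1}$ at every real place
$\sigma$. Let $p$ be a prime such that $\Pi_\gp$ is unramified and $Q$-ordinary
\textup{(}see \eqref{eq:ordinary}\textup{)} for every $\gp\mid p$, and let $\nu$ be a
Hecke character of $F$ of finite order. Then
\[
L\bigl(\tfrac12,\Pi\otimes\nu\cdot(\chi\circ\N_{F/\Q})\bigr)\neq0
\]
for all but finitely many Dirichlet characters $\chi$ of $p$-power conductor.
\end{theoremletter}

The case $\nu=1$ is the main theorem of \cite{DJR}, and the case where $\nu$ has $p$-power
conductor is their Corollary 4.9. The version for non-unitary $\Pi$ and all critical
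points \cite[Thm.~4.8]{DJR} is deduced in Corollary \ref{cor:general}.

The proof in \cite{DJR} constructs a $p$-adic $L$-function and computes its values. We do
not reprove that interpolation formula, because the following qualitative statement is
enough. Here $\varepsilon$ is the $p$-adic cyclotomic character of $F$.

\begin{theoremletter}\label{thm:B}
In the situation of Theorem \ref{thm:A}, assume that $\nu$ and $\nu\eta$ are ramified at
every $\gp\mid p$. Then there is a measure $\mmu$ on $\Z_p^\times$, with values in the
ring of integers of a finite extension of $\Q_p$, such that
\begin{enumerate}
\item[(i)] $\int\chi\,d\mmu=0$ for each finite order $\chi$ with
$L(\tfrac12,\Pi\otimes\nu\cdot(\chi\circ\varepsilon))=0$;
\item[(ii)] $\int x\,d\mmu(x)\neq0$.
\end{enumerate}
\end{theoremletter}

Theorem \ref{thm:A} follows by Weierstrass preparation. The difficulty lies in (ii). The
first moment of $\mmu$ is a period over $H=\GL_n\times\GL_n$. This period is a non-zero
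linear form on $\Pi$, because $L(\frac32,\Pi\otimes\nu)\neq0$. One has to know that it is
non-zero on one of the special vectors that give bounded distributions. Write $\Pi_\gp$ as
a principal series. A ramified character excludes most $H$-orbits on the flag variety from
carrying the period. Each remaining orbit pairs off the Satake parameters, and ordinarity
forbids every pairing that belongs to an orbit over the boundary of the Grassmannian. So
the period is non-zero on some vector supported on the open orbit of the Grassmannian
(Proposition \ref{prop:support}), and such vectors give bounded distributions. We never
need to know the vector or the value of its period.

This argument takes the place of all of \cite[\S3]{DJR}: the study of parahoric
invariants, the explicit Shalika functional of Ash and Ginzburg with its analytic
continuation, and the evaluation of the twisted zeta integral by Gauss sums. The global
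part shrinks as well. The distribution relation becomes the additivity of characteristic
functions. Boundedness and the Manin relation are a single estimate
(Proposition \ref{prop:manin}), which rests on Schur's lemma in place of the enveloping
algebra calculations of \cite[\S2.3]{DJR}. The results we quote are the Friedberg--Jacquet
integral, Sun's archimedean theorem, a branching law, and standard facts on cuspidal
cohomology, induced representations and $L$-functions in $\Re(s)\geqslant1$. The first
three are also inputs of \cite{DJR}. No result proved in \cite{DJR} is used.

Several ideas here are borrowed. The passage from a non-central value to the central one
by a congruence is the strategy of \cite{DJR}, who trace it to Manin and Greenberg; see
also \cite{Jan}. The cycles come from Ash--Ginzburg \cite{AG} and \cite{DJR}. Building
distributions from functions on the open orbit is due to Spie{\ss} \cite{Spi} for $n=1$
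and to Gehrmann \cite{Geh} in general, and our construction of $\mmu$ is closest to his.
Comparing different critical points on an extreme eigenspace of the coefficients is an
idea found in Liu--Sun \cite{LS}; see also \cite{Loe,BDW}. The orbit analysis is the
method of Bernstein--Zelevinsky \cite{BZ}, as applied to linear periods by Matringe
\cite{Mat} and to symmetric spaces by Offen \cite{Off}. Lemma \ref{lem:slopes} is an
instance of Hida's inequality \cite{Hid}, used much as in \cite[Lem.~4.4]{DJR}.

The later constructions of $p$-adic $L$-functions for $\GL_{2n}$ use overconvergent
cohomology \cite{BDW,Wil,DJ} or relative completed cohomology \cite{LS}, and
Friedberg--Jacquet integrals are compared exactly with open orbit integrals in
\cite{JLST}. These works prove much more than we do; for instance, Williams \cite{Wil}
extends the non-vanishing theorem to all number fields. They all compute the local factor
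at $p$. Our contribution is to show that for Theorem \ref{thm:A} a statement about
supports can take the place of this computation.

\section{\bf Cohomology of $\GL_{2n}$}

Let $d=[F:\Q]$, let $\Sigma$ be the set of embeddings $F\to\R$, and let
$\A=F_\infty\times\A_f$ be the adeles of $F$. Put $F_p=F\otimes\Q_p$ and
$\cO_p=\cO_F\otimes\Z_p$. We fix an isomorphism $\C\simeq\overline\Q_p$, identify the two
fields, and write $\val$ for the valuation with $\val(p)=1$. Each $\sigma\in\Sigma$ then
extends $p$-adically to one completion $F_\gp$, which gives a partition
$\Sigma=\coprod_{\gp\mid p}\Sigma_\gp$. With $\N=\N_{F/\Q}$, the cyclotomic character is
\[
\varepsilon:F^\times\backslash\A^\times\to\Z_p^\times,\qquad
\varepsilon(x)=\N(x_p)\,|x_f|\,\sgn\N(x_\infty).
\]
The Dirichlet characters of $p$-power conductor, composed with $\N$, are exactly the
characters $\chi\circ\varepsilon$ with $\chi$ a finite order character of $\Z_p^\times$.

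Let $G=\GL_{2n}/F$, with centre $Z$. Let $Q$ and $Q^-$ be the block upper and block lower
triangular subgroups of type $(n,n)$, and $H=Q\cap Q^-$. For $h=\diag(h_1,h_2)\in H$ put
$\Delta(h)=\det h_1/\det h_2$. We write
\[
u(X)=\begin{pmatrix}1_n&X\\0&1_n\end{pmatrix},
\]
and we define elements of $G(F_p)$ by
\[
u=u(-1_n),\qquad t_p=\diag(p1_n,1_n),\qquad g_\beta=u\,t_p^\beta\quad(\beta\geqslant0).
\]
Finally let $K_\infty^\circ=\prod_\sigma\SO_{2n}(\R)\R_{>0}$ and
$L_\infty^\circ=\prod_\sigma(\SO_n(\R)\times\SO_n(\R))\R_{>0}$, and put
$t=\dim H(F_\infty)/L_\infty^\circ=d(n^2+n-1)$.

\subsection{Weights and lattices}
Until \S\ref{sec:variations}, $\mu=(\mu_{\sigma,1}\geqslant\dots\geqslant\mu_{\sigma,2n})_{\sigma\in\Sigma}$
is an integral weight with
\begin{equation}\label{eq:weight}
\mu_{\sigma,i}=-\mu_{\sigma,2n+1-i}\quad\text{and}\quad\mu_{\sigma,n}\geqslant1.
\end{equation}
Put $m=\sum_\sigma\sum_{i\leqslant n}\mu_{\sigma,i}$. Let $V$ be the irreducible
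representation of $G(F\otimes\C)=\prod_\sigma\GL_{2n}(\C)$ of highest weight $\mu$. The
centre acts trivially on it. Both $G(F_\infty)$ and $G(F_p)$ act on $V$, and the two
actions agree on $G(F)$.

Let $E\subset\C$ be a finite extension of $\Q_p$ containing every $\sigma(F)$, and let
$\cO$ be its ring of integers. We shall enlarge $E$ finitely many times. Fix an
$\cO$-form $V_\cO$ of $V$ that is stable under $G(\cO_p)$ and is the direct sum of its
weight spaces, for example the tensor product of the Weyl modules over $\cO$.

\subsection{Local systems and Hecke operators}
We use open compact subgroups $K=K^pK_p$ of $G(\A_f)$ with $K_p\subset G(\cO_p)$. We always
take $K^p$ so small that $G(F)\cap gKK_\infty^\circ g^{-1}$ is central for all
$g\in G(\A)$. Then $S_K=G(F)\backslash G(\A)/KK_\infty^\circ$ is a manifold. Let $\cV$ be
the local system on $S_K$ whose sections are the locally constant $G(F)$-equivariant
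$V$-valued functions on open subsets of $G(\A)/KK_\infty^\circ$. The sections whose value
at each $g$ lies in $g_pV_\cO$ form a subsheaf $\cV_\cO$.

By the Borel--Serre compactification, $\rH^t_c(S_K,\cV_\cO)$ is finitely generated and
$\rH^t_c(S_K,\cV)=\rH^t_c(S_K,\cV_\cO)\otimes_\cO\C$. We call a class \emph{integral} if
it comes from $\rH^t_c(S_K,\cV_\cO)$. Any given class becomes integral after enlarging $E$
and multiplying by a power of $p$.

\begin{lemma}\label{lem:hecke}
Let $g\in G(F_p)$ be diagonal, and let $z$ be an eigenvalue of $g$ on $V$ of least
valuation. Every eigenvalue of $[KgK]$ on $\rH^t_c(S_K,\cV)$ has valuation at least
$\val(z)$.
\end{lemma}

\begin{proof}
Write $KgK=\coprod k_igK$ with $k_i\in K_p$. The operator sends a cochain $\phi$ to
$x\mapsto\sum_i\phi(xk_ig)$. Since $k_igV_\cO\subset zV_\cO$, the operator $z^{-1}[KgK]$
preserves the lattice of integral classes.
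\end{proof}

\section{\bf Modular symbols attached to cohomology classes}\label{sec:symbols}

In this section $K_p$ is the principal congruence subgroup of $G(\cO_p)$ of some level
$p^c$ with $c\geqslant1$.

\subsection{The cycles}
Put $L_\beta=H(\A_f)\cap g_\beta Kg_\beta^{-1}$, so that $L_0=H(\A_f)\cap K$. For
$h\in H(F_p)$ we have
\[
g_\beta^{-1}hg_\beta=\begin{pmatrix}h_1&p^{-\beta}(h_2-h_1)\\0&h_2\end{pmatrix}.
\]
Hence $L_\beta$ is the subgroup of $L_0$ defined by $h_1\equiv h_2\pmod{p^{\beta+c}}$. It
has index $p^{\beta dn^2}$, it contains $L_0\cap Z(\A_f)$, and
$\varepsilon(\Delta(L_\beta))\subset1+p^\beta\Z_p$. Consider the $t$-dimensional manifold
and the map
\[
Y_\beta=H(F)\backslash H(\A)/L_\beta L_\infty^\circ,\qquad
\iota_\beta:Y_\beta\to S_K,\quad h\mapsto hg_\beta.
\]
The map $\iota_\beta$ is proper \cite[Lem.~2.7]{Ash}.

Fix a generator $\go$ of $\bigwedge^t(\Lie H(F_\infty)/\Lie L_\infty^\circ)$. It is
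invariant under $L_\infty^\circ$, so its left translates give each $Y_\beta$ an orientation
and a measure. All stabilizers are central, so $Y_\beta\to Y_0$ is a covering of degree
$[L_0:L_\beta]$. We may therefore normalize the invariant measure on
$[H]=Z(\A)H(F)\backslash H(\A)$, in a way that depends on $K$ but not on $\beta$, so that
\begin{equation}\label{eq:volume}
\int_{Y_\beta}\Phi=p^{\beta dn^2}\int_{[H]}\Phi
\end{equation}
for all integrable functions $\Phi$ on $[H]$ that are right invariant under
$L_\beta L_\infty^\circ$.

\subsection{Two linear forms on the coefficients}
By the branching law \cite[Prop.~6.3.1]{GR}, for each integer $j$ with
$\mu_{\sigma,n}\geqslant j\geqslant\mu_{\sigma,n+1}$ for all $\sigma$, there is a non-zero
linear form $\kappa_j$ on $V$ such that
\[
\kappa_j\circ h=\N(\Delta(h))^j\,\kappa_j\qquad\text{for }h\in H(F\otimes\C).
\]
By \eqref{eq:weight} this applies to $j=0$ and $j=1$, the only values that we use.

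\begin{lemma}\label{lem:kappa}
After rescaling $\kappa_0$ and $\kappa_1$ and enlarging $E$, we have for all
$\beta\geqslant0$ and $y\in V_\cO$
\[
p^{m\beta}\kappa_j(g_\beta y)\in\cO\qquad\text{and}\qquad
p^{m\beta}\kappa_0(g_\beta y)\equiv p^{m\beta}\kappa_1(g_\beta y)\pmod{p^\beta}.
\]
\end{lemma}

\begin{proof}
In this proof groups mean their points over $F\otimes\C$. The eigenvalues of $t_p$ on $V$
are powers $p^k$, and the least exponent is $k=-m$. Let $V'$ be the eigenspace for
$p^{-m}$. It is stable under $H$. It is killed by the Lie algebra of the unipotent radical
of $Q^-$, which lowers $k$. So a lowest weight vector for $H$ in $V'$ is one for $G$, and
$V'$ is irreducible under $H$. Thus $V'$ is a tensor product of irreducible representations
of the two factors of $H$.

Since $u$ commutes with the diagonal copy of $\GL_n$ in $H$, the forms $\kappa_0\circ u$
and $\kappa_1\circ u$ restrict on $V'$ to invariant pairings between these two
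representations. Neither pairing is zero. Otherwise $\kappa_j$ would vanish on $HuQ^-V'$,
and hence on $V$, because $HuQ^-=u(\GL_n)Q^-$ is Zariski dense in $G$. By Schur's lemma we
can scale so that $\kappa_0\circ u=\kappa_1\circ u$ on $V'$. After enlarging $E$ and
multiplying both forms by one constant, they also send $V_\cO$ into $\cO$. The lemma now
follows from $(p^mt_p)^\beta V_\cO\subset(V_\cO\cap V')+p^\beta V_\cO$.
\end{proof}

\subsection{Evaluation maps and the Manin relation}
For $h\in H(\A)$ define a linear form on $V$ by
$s_j(h)=\bigl(|\Delta(h)_f|\,\sgn\N(\Delta(h)_\infty)\bigr)^j\kappa_j$. It is right
invariant under $L_0H(F_\infty)^\circ$ and satisfies
$s_j(\gamma h)=s_j(h)\circ\gamma^{-1}$ for $\gamma\in H(F)$. So $s_j$ is a global section
of the dual of $\iota_\beta^*\cV$. The definition of $\varepsilon$ gives it an archimedean
and a $p$-adic expression:
\begin{equation}\label{eq:section}
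s_j(h)=|\Delta(h)|^j\,\kappa_j\circ h_\infty^{-1}
=\varepsilon(\Delta(h))^j\,\kappa_j\circ h_p^{-1}.
\end{equation}

Fix a finite order character $\xi:H(F)\backslash H(\A)\to\cO^\times$ that is trivial on
$L_0$. For $\beta\geqslant1$, a function $f$ on $(\Z/p^\beta)^\times$ and a class
$\phi\in\rH^t_c(S_K,\cV)$, put
\[
\cE^j_\beta(\phi,f)=p^{m\beta}\int_{Y_\beta}
\bigl((f\circ\varepsilon\circ\Delta)\,\xi\,s_j\bigr)\cup\iota_\beta^*\phi .
\]
The integral denotes evaluation of a class in $\rH^t_c(Y_\beta,\C)$ on the fundamental
class.

\begin{prop}\label{prop:manin}
Let $\phi$ be integral and let $f$ be the characteristic function of $a+p^\beta\Z_p$, with
$a\in\Z_p^\times$. Then
\[
\cE^j_\beta(\phi,f)\in\cO\qquad\text{and}\qquad
\cE^1_\beta(\phi,f)\equiv a\,\cE^0_\beta(\phi,f)\pmod{p^\beta}.
\]
\end{prop}

\begin{proof}
The stalk of $\iota_\beta^*\cV_\cO$ at $h$ is $h_pg_\beta V_\cO$. For $y\in V_\cO$,
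formula \eqref{eq:section} gives
\[
p^{m\beta}s_j(h)(h_pg_\beta y)=\varepsilon(\Delta(h))^j\,p^{m\beta}\kappa_j(g_\beta y).
\]
On the support of $f\circ\varepsilon\circ\Delta$ we have
$\varepsilon(\Delta(h))\equiv a\pmod{p^\beta}$. There, by Lemma \ref{lem:kappa},
$p^{m\beta}s_j$ maps $\iota_\beta^*\cV_\cO$ into the constant sheaf $\cO$, and
$p^{m\beta}(s_1-as_0)$ maps it into $p^\beta\cO$. The corresponding cup products come from
$\rH^t_c(Y_\beta,\cO)$ and $\rH^t_c(Y_\beta,p^\beta\cO)$ respectively.
\end{proof}

\section{\bf Local linear periods}\label{sec:local}

In this section $k$ is a finite extension of $\Q_p$ with uniformizer $\varpi$, and $G$, $H$
and $Q^-$ denote groups of $k$-points. Let $B\subset Q^-$ be the lower triangular Borel
subgroup. It is the stabilizer of the flag $W_i=\langle e_i,\dots,e_{2n}\rangle$ in
$k^{2n}$, and $Q^-$ is the stabilizer of $W_{n+1}$. The set
\[
\cU=Q^-u(\GL_n(k))=Q^-u(1_n)H
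\]
is open in $G$ and is a union of $(B,H)$-double cosets.

\subsection{Orbits on the flag variety}
The group $H$ is the centralizer of $J=\diag(1_n,-1_n)$. So a double coset $BgH$ is
determined by the $B$-conjugacy class of the involution $x=gJg^{-1}$. The following
description is classical (see \cite{Spr}); we include the proof.

\begin{lemma}\label{lem:orbits}
Every double coset has a representative $g$ for which there is an involution $s$ of
$\{1,\dots,2n\}$ with
\[
xe_i=e_{s(i)}\ \text{ if }s(i)\neq i,\qquad xe_i=\pm e_i\ \text{ if }s(i)=i.
\]
In particular $B\backslash G/H$ is finite. If $s(i)>n$ for all $i\leqslant n$, then
$g\in\cU$.
\end{lemma}

\begin{proof}
Put $\Gamma_{ij}=(W_i\cap xW_j)/(W_{i+1}\cap xW_j+W_i\cap xW_{j+1})$. For fixed $i$ these
are the graded pieces of a filtration of the line $W_i/W_{i+1}$. So $\Gamma_{ij}\neq0$ for
exactly one $j=s(i)$. As $x$ maps $\Gamma_{ij}$ isomorphically onto $\Gamma_{ji}$, the map
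$s$ is an involution. For $i<s(i)$, lift a generator of $\Gamma_{i,s(i)}$ to a vector
$e_i'$ and put $e'_{s(i)}=xe'_i$. For $i=s(i)$, lift a generator of $\Gamma_{ii}$ to an
eigenvector $e_i'$ of $x$. Then $e_i'\in W_i\smallsetminus W_{i+1}$ for all $i$, so
$e'_i=be_i$ for some $b\in B$. The element $b^{-1}g$ is the required representative.

If $s$ exchanges the two halves of $\{1,\dots,2n\}$, then $xW_{n+1}\cap W_{n+1}=0$. So
$g^{-1}W_{n+1}$ meets both eigenspaces of $J$ trivially. It is therefore the graph
$u(-X)W_{n+1}$ of an invertible matrix, and $g\in Q^-u(X)$.
\end{proof}

\subsection{The support of a ramified period}
Let $\lambda=\lambda_1\otimes\dots\otimes\lambda_{2n}$ be an unramified character of the
diagonal torus and put $a_i=\lambda_i(\varpi)$. Let $\pi=\Ind_B^G\lambda$ be the normalized
induction, and let $\pi(\cU)$ be the subspace of functions supported in $\cU$.

\begin{prop}\label{prop:support}
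Let $\theta(h)=\theta_1(\det h_1)\theta_2(\det h_2)$, where $\theta_1$ and $\theta_2$ are
ramified characters of $k^\times$. Assume that $a_ia_{i'}\neq\theta_1\theta_2(\varpi)$ for
$1\leqslant i<i'\leqslant n$. Then every non-zero $\ell\in\Hom_H(\pi,\theta)$ is non-zero
on $\pi(\cU)$.
\end{prop}

\begin{proof}
Suppose that $\ell$ factors through $\pi/\pi(\cU)$. This quotient has a finite $H$-stable
filtration indexed by the double cosets $BgH$ outside $\cU$. The graded piece for $BgH$ is
the unnormalized compact induction, from $H\cap g^{-1}Bg$ to $H$, of the character
$h\mapsto(\delta_B^{1/2}\lambda)(ghg^{-1})$. One of these pieces carries a non-zero
$\theta$-equivariant form. Choose $g$, $x$ and $s$ for it as in Lemma \ref{lem:orbits}, and
let $B_x=B\cap gHg^{-1}$ be the centralizer of $x$ in $B$. Frobenius reciprocity for
compact induction \cite[\S2]{BZ} gives
\begin{equation}\label{eq:frobenius}
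\delta_B(b)^{1/2}\lambda(b)=\delta_{B_x}(b)\,\theta_1(\det b_+)\,\theta_2(\det b_-)
\qquad\text{for all }b\in B_x.
\end{equation}
Here $b_\pm$ is the restriction of $b$ to the $(\pm1)$-eigenspace of $x$, and $\delta$ is
the absolute value of the determinant of the adjoint action on the Lie algebra.

Suppose that $s(i)=i$ for some $i$. Take $b$ diagonal, with an arbitrary unit $z$ in
position $i$ and $1$ elsewhere. Then \eqref{eq:frobenius} says that $\theta_1(z)=1$ if
$xe_i=e_i$, and that $\theta_2(z)=1$ if $xe_i=-e_i$. Both characters are ramified, so this
is impossible. Hence $s$ has no fixed point.

Now fix $i$ and take $b$ diagonal, with $\varpi$ in positions $i$ and $s(i)$ and $1$
elsewhere. Then $b\in B_x$ and $\det b_+=\det b_-=\varpi$. We claim that
$\delta_B(b)=\delta_{B_x}(b)^2$. Let $R$ be the set of roots of $B$. Every root $\alpha$
satisfies $s\alpha\neq\alpha$ and $(s\alpha)(b)=\alpha(b)$. The map
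$\alpha\mapsto-s\alpha$ permutes $R\smallsetminus sR$ and inverts $\alpha(b)$, so these
roots together contribute $1$ to $\delta_B(b)$. The set $R\cap sR$ splits into pairs
$\{\alpha,s\alpha\}$. Apart from its diagonal part, $\Lie B_x$ has one line for each pair,
and $b$ acts on this line by $\alpha(b)$. This proves the claim.

So \eqref{eq:frobenius} reads $a_ia_{s(i)}=\theta_1\theta_2(\varpi)$. By our assumption,
$s(i)>n$ whenever $i\leqslant n$. Lemma \ref{lem:orbits} gives $g\in\cU$, which is a
contradiction.
\end{proof}

\section{\bf Central values of $L$-functions for $\GL_{2n}$}

Let $\Pi=\Pi_\infty\otimes\Pi_f$ be as in Theorem \ref{thm:A}. Its central character is
$\eta^n$, and being cohomological means that $\Pi_\infty\otimes V$ has non-zero
$(\mathfrak g,K_\infty^\circ)$-cohomology, where $\mathfrak g=\Lie G(F_\infty)$. The weight
is pure: $\mu_{\sigma,i}+\mu_{\sigma,2n+1-i}=\w$ is independent of $\sigma$ and $i$
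\cite[Lem.~4.9]{Clo}. The group $Z(F_\infty)^\circ$ acts trivially on $\Pi_\infty\otimes V$
and unitarily on $\Pi_\infty$. Hence $\w=0$, so that \eqref{eq:weight} holds, and $\eta$
has finite order.

\subsection{Periods and cuspidal cohomology}\label{sec:inputs}
We collect here the global and archimedean results that we quote. Write $L(s,\cdot)$ for
the finite part of an $L$-function and $L^*(s,\cdot)$ for the completed one. Let
\[
\Crit(\mu)=\{j\in\Z:\mu_{\sigma,n}\geqslant j\geqslant\mu_{\sigma,n+1}\text{ for all }\sigma\}.
\]
For $j\in\Crit(\mu)$ and a finite order twist of $\Pi$, the archimedean factors on both
sides of the functional equation are finite and non-zero at $s=\frac12+j$
\cite[\S6.1]{GR}. The $L$-function of a unitary cuspidal representation has no zero in
$\Re(s)\geqslant1$ \cite{JS76,JS81}.

For a character $\chi_\infty$ of $F_\infty^\times$ and a vector $\varphi\in\Pi_\infty$ with
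Shalika function $W_\varphi$, the expression
\[
L(s,\Pi_\infty\otimes\chi_\infty)^{-1}\int_{\GL_n(F_\infty)}
W_\varphi(\diag(g,1_n))\,\chi_\infty(\det g)\,|\det g|^{s-1/2}\,dg
\]
extends to an entire function of $s$. Let $\zeta_\infty(\varphi,\chi_\infty)$ be its value
at $s=\frac12$.

\begin{theorem}[Friedberg--Jacquet {\cite[Props.~2.3, 3.1, 3.2]{FJ}}; see also \cite{AGJ,CS}]
\label{thm:FJ}
For every Hecke character $\chi$ there is a non-zero linear form $\zeta_f(\cdot,\chi)$ on
$\Pi_f$ such that, for all $\varphi\in\Pi_\infty$ and $v\in\Pi_f$,
\[
\int_{[H]}(\varphi\otimes v)(h)\,\chi(\Delta(h))\,\eta^{-1}(\det h_2)\,dh
=L^*(\tfrac12,\Pi\otimes\chi)\,\zeta_\infty(\varphi,\chi_\infty)\,\zeta_f(v,\chi).
\]
The integral converges absolutely.
\end{theorem}

Let $\mathfrak k=\Lie K_\infty^\circ$. For a cocycle
$\omega\in\Hom_{K_\infty^\circ}(\bigwedge^t(\mathfrak g/\mathfrak k),\Pi_\infty\otimes V)$,
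put
\begin{equation}\label{eq:phij}
\varphi_j=(1\otimes\kappa_j)(\omega(\go))\in\Pi_\infty .
\end{equation}

\begin{theorem}[Sun {\cite[Thm.~5.5]{Sun}}; see also {\cite[\S6.6]{GR}} and \cite{JST}]
\label{thm:Sun}
For $j\in\Crit(\mu)$ and a finite order character $\nu_\infty$ of $F_\infty^\times$, there
is a cocycle $\omega$, with non-zero class, such that
$\zeta_\infty(\varphi_j,\nu_\infty|\cdot|^j)\neq0$.
\end{theorem}

For $v\in\Pi_f^K$ let $\omega_v$ be the $\cV$-valued $t$-form on $S_K$ whose pull-back to
$G(\A)$ takes the value $g_\infty\cdot(\omega(\mathfrak x)\otimes v)(g)$ at $g$ on the left
invariant $t$-vector $\mathfrak x$. It is closed and rapidly decreasing.

\begin{theorem}[{\cite[\S5]{Bor}, \cite[\S3]{Clo}; see also \cite[\S\S3.4, 6]{GR}}]
\label{thm:Borel}
The form $\omega_v$ defines a class $[\omega_v]\in\rH^t_c(S_K,\cV)$, whose evaluations on
the cycles $Y_\beta$ are computed by integrating $\omega_v$. The map $v\mapsto[\omega_v]$
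is Hecke equivariant, and it is injective if the class of $\omega$ is non-zero.
\end{theorem}

\subsection{Ordinarity and the Satake parameters}
Let $\gp\mid p$ have ramification index $e_\gp$, residue cardinality $q_\gp$ and
uniformizer $\varpi_\gp$, so that $\val(q_\gp)=\#\Sigma_\gp/e_\gp$. Since $\Pi_\gp$ is
generic and unramified, it is a full principal series as in \S\ref{sec:local}, and its
Satake parameters $a_{\gp,1},\dots,a_{\gp,2n}$ may be taken in any order. It is
\emph{$Q$-ordinary} if they can be ordered so that
\begin{equation}\label{eq:ordinary}
\val\bigl(q_\gp^{n^2/2}a_{\gp,1}\cdots a_{\gp,n}\bigr)
=\frac1{e_\gp}\sum_{\sigma\in\Sigma_\gp}\sum_{i>n}\mu_{\sigma,i}.
\end{equation}
This is the condition of \cite[\S4.2]{DJR}, where the Hecke parameters are the numbers
$q_\gp^{n-1/2}a_{\gp,i}$. We fix such an order.

\begin{lemma}\label{lem:slopes}
For $1\leqslant i<i'\leqslant n$ we have $\val(a_{\gp,i}a_{\gp,i'})\neq0$.
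\end{lemma}

\begin{proof}
For $0\leqslant r\leqslant2n$ put
\[
\Hg(r)=-\frac1{e_\gp}\sum_{\sigma\in\Sigma_\gp}\sum_{l=1}^r
\bigl(\mu_{\sigma,l}+n+\tfrac12-l\bigr).
\]
This function is convex, and it is strictly decreasing for $r\leqslant n$. Condition
\eqref{eq:ordinary} says that $\val(a_{\gp,1}\cdots a_{\gp,n})=\Hg(n)$.

Take $K$ with $K_p=G(\cO_p)$ and $\Pi_f^K\neq0$. The Hecke operator of
$\diag(\varpi_\gp1_r,1_{2n-r})$ acts on $\Pi_f^K$ by $q_\gp^{r(2n-r)/2}c_r$, where
$\sum_rc_rX^r=\prod_l(1+a_{\gp,l}X)$. By Theorem \ref{thm:Borel} and
Lemma \ref{lem:hecke}, this eigenvalue has valuation at least
$-e_\gp^{-1}\sum_{\sigma\in\Sigma_\gp}\sum_{l\leqslant r}\mu_{\sigma,l}$. Equivalently,
$\val(c_r)\geqslant\Hg(r)$. By convexity the Newton polygon of $\sum_r c_rX^r$ lies on or
above $\Hg$. So every product of $r$ parameters with distinct indices has valuation at
least $\Hg(r)$. Applying this to the first $n$ parameters with $a_{\gp,i}$ and $a_{\gp,i'}$
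removed, we get $\val(a_{\gp,i}a_{\gp,i'})\leqslant\Hg(n)-\Hg(n-2)<0$.
\end{proof}

\subsection{Construction of the measure}
We now prove Theorem \ref{thm:B}. Choose $\omega$ by Theorem \ref{thm:Sun} for $j=1$ and
the character $\nu_\infty$. Define both $\varphi_0$ and $\varphi_1$ from this $\omega$ by
\eqref{eq:phij}. Put $\xi(h)=\nu(\Delta(h))\eta^{-1}(\det h_2)$. For $j\in\{0,1\}$,
$v\in\Pi_f$ and a locally constant function $f$ on $\Z_p^\times$, let
\[
P_j(v,f)=\int_{[H]}(\varphi_j\otimes v)(h)\,f(\varepsilon(\Delta(h)))\,
|\Delta(h)|^j\,\xi(h)\,dh .
\]

\subsubsection{\bf Choice of a vector}
By induction in stages, $\Pi_p=\bigotimes_{\gp\mid p}\Pi_\gp$ is the unnormalized induction
from $Q^-(F_p)$ of a representation $\rho$ of $H(F_p)$, namely $\delta_{Q^-}^{1/2}$ times a
normalized principal series. The element $t_p$ is central in $H(F_p)$ and acts on $\rho$ by
the scalar
\[
\alpha=\prod_{\gp\mid p}\bigl(q_\gp^{n^2/2}a_{\gp,1}\cdots a_{\gp,n}\bigr)^{e_\gp}.
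\]
By \eqref{eq:ordinary} and \eqref{eq:weight}, $p^m\alpha$ is a $p$-adic unit.

For $w\in\rho$ and an open compact set $C\subset M_n(F_p)$, let $[C,w]\in\Pi_p$ be the
function supported on $Q^-(F_p)u(C)$ and equal to $w$ on $u(C)$. It is additive in $C$.
For $X\in M_n(F_p)$ and $h\in H(F_p)$, matrix multiplication gives
\begin{equation}\label{eq:cell}
u(X)\,[C,w]=[C-X,w],\qquad h\,[C,w]=[h_1Ch_2^{-1},\rho(h)w].
\end{equation}
Write $M=M_n(\cO_p)$.

\begin{lemma}\label{lem:vector}
There are $v^p\in\bigotimes'_{\mathfrak q\nmid p\infty}\Pi_{\mathfrak q}$, $w\in\rho$ and
$b\geqslant1$ such that $\nu$ is trivial on $1+p^b\cO_p$, the group $\diag(1+p^bM,1_n)$
fixes $w$, and
\[
P_1(v^p\otimes[1+p^bM,w],1)\neq0.
\]
\end{lemma}

\begin{proof}
Let $\ell=P_1(\cdot,1)$. Apply Theorem \ref{thm:FJ} with $\chi=\nu|\cdot|$. Since
$L^*(\frac32,\Pi\otimes\nu)\neq0$, our choice of $\omega$ shows that $\ell$ is non-zero on
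some pure tensor of $\Pi_f$. Under $H(F_\gp)$ the form $\ell$ transforms by the character
with $\theta_1=(\nu_\gp|\cdot|)^{-1}$ and $\theta_2=\nu_\gp\eta_\gp|\cdot|$. Both are
ramified. Their product $\eta_\gp$ has finite order, so by Lemma \ref{lem:slopes} the
hypothesis of Proposition \ref{prop:support} holds.

Apply that proposition at each $\gp\mid p$ in turn, keeping the other components of the
tensor fixed. We obtain a tensor on which $\ell$ is non-zero and whose component at $p$ is
supported in $Q^-(F_p)u(\GL_n(F_p))$. By linearity, $\ell(v^p\otimes[C,w'])\neq0$ for some
$v^p$, some $w'\in\rho$ and some open compact $C\subset\GL_n(F_p)$.

As $X$ runs over the compact set $C$, the vector $w_X=\rho(\diag(X,1_n))^{-1}w'$ takes
finitely many values. Choose $b$ so large that $\diag(1+p^bM,1_n)$ fixes them all, that $C$
is a union of cosets $X(1+p^bM)$, and that $\nu$ is trivial on $1+p^b\cO_p$. By
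\eqref{eq:cell}, $[C,w']$ is a finite sum of vectors $\diag(X,1_n)[1+p^bM,w_X]$. Since
$\ell$ is $H(F_p)$-equivariant, one of the $w_X$ has the required property.
\end{proof}

\subsubsection{\bf The distributions}
Put $v=v^p\otimes[M,w]$, and $v_\beta=v^p\otimes[1+p^\beta M,w]$ for $\beta\geqslant b$. By
\eqref{eq:cell},
\begin{equation}\label{eq:vbeta}
v_\beta=\alpha^{-\beta}g_\beta v
\qquad\text{and}\qquad
v_\beta=\sum_X\diag(X,1_n)\,v_{\beta+1},
\end{equation}
where $X$ runs over the $p^{dn^2}$ classes in $(1+p^\beta M)/(1+p^{\beta+1}M)$. If $f$
factors through $(\Z/p^\beta)^\times$, then $P_j(\cdot,f)$ is invariant under these
elements $\diag(X,1_n)$. Therefore
\begin{equation}\label{eq:measure}
\mmu_j(f)=p^{\beta dn^2}P_j(v_\beta,f)
\end{equation}
is independent of $\beta\geqslant b$, provided that $f$ factors through
$(\Z/p^\beta)^\times$. This defines two distributions $\mmu_0$ and $\mmu_1$ on
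$\Z_p^\times$, and $\mmu_1(1)\neq0$ by Lemma \ref{lem:vector}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose $K$ as in \S\ref{sec:symbols}, so small that it fixes $v$ and that $\xi$ is trivial
on $L_0$. Normalize the measure on $[H]$ by \eqref{eq:volume}. Enlarge $E$ and rescale
$v^p$ so that $E$ contains $\alpha$ and the values of $\xi$, and so that $\phi=[\omega_v]$
is integral. These choices only multiply $\mmu_0$ and $\mmu_1$ by a non-zero constant. We
show that $\mmu=\mmu_0$ has the required properties.

Property (i) follows from \eqref{eq:measure} and Theorem \ref{thm:FJ}, applied to the
character $\nu\cdot(\chi\circ\varepsilon)$.

By the first expression in \eqref{eq:section}, the scalar form
$s_j(\iota_\beta^*\omega_v)$ takes the value
$|\Delta(h)|^j(\varphi_j\otimes v)(hg_\beta)$ on $\go$ at the point $h$. Let
$\beta\geqslant b$ and let $f$ be a function on $(\Z/p^\beta)^\times$.
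Theorem \ref{thm:Borel}, \eqref{eq:volume} and \eqref{eq:vbeta} give
\[
\cE^j_\beta(\phi,f)=p^{m\beta}\,p^{\beta dn^2}P_j(g_\beta v,f)=(p^m\alpha)^\beta\,\mmu_j(f).
\]
Since $p^m\alpha\in\cO^\times$, Proposition \ref{prop:manin} shows that $\mmu_0$ is an
$\cO$-valued measure, and that
\[
\mmu_1(a+p^\beta\Z_p)\equiv a\,\mmu_0(a+p^\beta\Z_p)\pmod{p^\beta}
\qquad\text{for all }a\in\Z_p^\times.
\]
Sum over $a$ modulo $p^\beta$ and let $\beta\to\infty$. This gives
$\int x\,d\mmu_0(x)=\mmu_1(1)\neq0$, which is (ii).
\end{proof}

\subsection{Non-vanishing of twists}

\subsubsection{\bf The central point}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $\Z_p^\times=T\times\gamma^{\Z_p}$, where $T$ is the torsion subgroup and
$\gamma=1+2p$. Let $\tau:T\to\Z_p^\times$ be the inclusion. As $T$ is finite, it suffices
to treat the finite order characters $\chi$ of $\Z_p^\times$ with one given restriction
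$\chi_0$ to $T$.

Choose a finite order character $\chi_1$ with $\chi_1|_T=\chi_0\tau^{-1}$, and put
$\nu'=\nu\cdot(\chi_1\circ\varepsilon)$. For each $\gp\mid p$, the character $\varepsilon$
maps the units of $F_\gp$ onto an open subgroup of $\Z_p^\times$. So if $\chi_1$ has large
enough order, then $\nu'$ and $\nu'\eta$ are ramified at every $\gp\mid p$. Let $\mmu$ be
the measure of Theorem \ref{thm:B} for $\nu'$, and consider the power series
\[
A(X)=\int_{T\times\Z_p}\tau(\zeta)\,(1+X)^z\,d\mmu(\zeta\gamma^z)\in\cO[[X]].
\]
It is non-zero, since $A(\gamma-1)=\int x\,d\mmu\neq0$. By Weierstrass preparation it has
finitely many zeros in the open unit disc.

Each $\chi$ under consideration is $\chi_1\chi'$ with $\chi'|_T=\tau$, and it is determined
by $\chi'(\gamma)$. If $L(\frac12,\Pi\otimes\nu\cdot(\chi\circ\varepsilon))=0$, then
$A(\chi'(\gamma)-1)=\int\chi'\,d\mmu=0$ by Theorem \ref{thm:B}(i). This can happen for only
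finitely many $\chi$.
\end{proof}

\subsubsection{\bf Other weights and critical points}\label{sec:variations}

\begin{corollary}\label{cor:general}
Keep the hypotheses of Theorem \ref{thm:A}, but do not assume that $\Pi$ is unitary. For
every $j\in\Crit(\mu)$ and all but finitely many Dirichlet characters $\chi$ of $p$-power
conductor,
\[
L\bigl(\tfrac12+j,\Pi\otimes\nu\cdot(\chi\circ\N_{F/\Q})\bigr)\neq0.
\]
\end{corollary}

\begin{proof}
Let $\w$ be the purity weight of $\mu$. Then $\Pi^\circ=\Pi\otimes|\det|^{\w/2}$ is
unitary, and the value in question is that of a finite order twist of $\Pi^\circ$ at
$s=\frac12+j-\frac\w2$. If $j>\w/2$, then $s\geqslant1$ and the value is never zero. If
$j<\w/2$, the same follows from the functional equation, since the point is critical. If
$j=\w/2$, then $\w$ is even. In that case $\Pi^\circ$ has a Shalika model and is
cohomological of weight $(\mu_{\sigma,i}-\w/2)$. It is $Q$-ordinary, because the twist
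lowers both sides of \eqref{eq:ordinary} by $n\w\val(q_\gp)/2$. So Theorem \ref{thm:A}
applies to $\Pi^\circ$.
\end{proof}

Since the exceptional sets are finite, the conclusion holds simultaneously for any finite
collection of such representations. This recovers \cite[Cor.~4.10]{DJR}.

\end{document}
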